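\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title{A short proof of the parabolic $A_\infty$ characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B35, 42B37}

\keywords{Parabolic Muckenhoupt weights, time lag, one-sided weights, maximal function, hole filling}

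\begin{abstract}
This paper gives a short proof of the theorem of Kinnunen and Myyryl\"ainen that characterizes the parabolic Muckenhoupt $A_\infty$ class by measure conditions with a time lag. Geometric decay of the sublevel sets of a weight is derived from the weak type estimate for the Hardy--Littlewood maximal function. No dyadic lattice, Calder\'on--Zygmund decomposition or change of the time lag is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the union, over $1<q<\infty$, of the parabolic Muckenhoupt classes $A_q^+(\gamma)$ given by the condition
\[
\sup_{R}\biggl(\dashint_{R^-(\gamma)}w\biggr)\biggl(\dashint_{R^+(\gamma)}w^{\frac1{1-q}}\biggr)^{q-1}<\infty .
\]
Here $R^-(\gamma)$ and $R^+(\gamma)$ are a past and a future part of a space-time rectangle, see Definition~\ref{def:rect}. The classes go back to Kinnunen and Saari~\cite{KS1,KS2}. They extend the one-sided weights of Sawyer~\cite{Sawyer}, whose $A_\infty$ theory is due to Mart\'in-Reyes, Pick and de la Torre~\cite{MPT}, and the lag $\gamma>0$ comes from Harnack's inequality for doubly nonlinear parabolic equations, see Trudinger~\cite{Trudinger}.

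Kinnunen and Myyryl\"ainen~\cite[Theorem~4.1]{KM} proved that five further conditions describe this union. Their result is Theorem~\ref{thm:main} below. The difficulty lies in recovering an $A_q^+(\gamma)$ estimate from a qualitative measure condition. In~\cite{KM} this takes a forward in time doubling lemma, a Calder\'on--Zygmund decomposition with a secondary selection of rectangles, a truncation and absorption argument, an iteration over infinitely many generations of coverings, and a separate theorem on changing the time lag, see \cite[Lemmas~4.3 and~4.4, Theorems~4.5 and~3.1]{KM}.

We prove the full theorem from two elementary geometric lemmas, the Hardy--Littlewood maximal theorem and the Lebesgue differentiation theorem. The idea is as follows. To each point $z$ we attach a sequence of boxes that shrink to $z$ from the past, and we stop when the average of $w$ first falls below a given level. A fixed portion of the stopping box then lies in a layer $\{b^{j+1}\le w<b^j\}$. Thus the maximal theorem bounds the measure of $\{w<b^{j+1}\}$ by the measure of this layer, which yields geometric decay. The boxes for different points need not be nested or disjoint. They may stick out of $R^+(\gamma)$ because of the lag, but only by an amount that is geometrically small in $j$, and this is handled by shrinking the domain along with the level.

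Several related results have appeared since~\cite{KM}. Kong, Yang and Yuan~\cite{KYY} identified the union with the parabolic reverse Jensen and reverse H\"older classes. Kinnunen, Kong, Yang and Yuan~\cite[Theorem~1.1]{KKYY} characterized it by medians, quoting the difficult implication of~\cite{KM}. The decay estimates closest to ours are their median John--Nirenberg inequality \cite[Lemma~2.3]{KKYY} and the reverse median estimate of Lahdelma and V\"ah\"akangas \cite[Theorem~1.2]{LV}. Both are proved by stopping time arguments on parabolic dyadic lattices.

Our ingredients have the following precedents. Boxes shifted to the past, and chains whose ratio of side lengths is close to one, are used in~\cite{KM}. The straight chain of Lemma~\ref{lem:straight} is essentially the one in the proof of \cite[Lemma~2.2]{KKYY}. Applying the sublevel condition at a stopping scale is classical, see Coifman and Fefferman~\cite{CF}. An iteration of level sets in which the level controls the size of the boxes occurs in the ink spots method of Krylov and Safonov~\cite{KrS}, see also Imbert and Silvestre \cite[Section~10]{IS}, and the last step is Widman's hole filling~\cite{Widman}. The easy implications are proved as in~\cite{KM}, and for the Gurov--Reshetnyak condition the argument originates with Korenovskyy, Lerner and Stokolos~\cite{KLS}. The contribution of this paper is the proof of Theorem~\ref{thm:sublevel}.

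\section{Definitions and standard facts}

We fix $n\ge1$, $1<p<\infty$ and $0<\gamma<1$, and write points of $\mathbb R^{n+1}$ as $z=(x,t)$ with $x\in\mathbb R^n$. Lebesgue measure is denoted by $|\cdot|$, and $f^-=\max\{-f,0\}$. By a weight we mean a function $w\ge0$ in $L^1_{\mathrm{loc}}(\mathbb R^{n+1})$, and we put
\[
w(E)=\int_Ew\qquad\text{and}\qquad w_E=\dashint_Ew=\frac{w(E)}{|E|}.
\]
Let $Q(x,L)=x+[-L,L]^n$.

\begin{definition}\label{def:rect}
For $z=(x,t)$ and $L>0$, the set $R=R(z,L)=Q(x,L)\times(t-L^p,t+L^p)$ is called a parabolic rectangle. We set
\[
R^-(\gamma)=Q(x,L)\times(t-L^p,t-\gamma L^p)
\quad\text{and}\quad
R^+(\gamma)=Q(x,L)\times(t+\gamma L^p,t+L^p).
\]
\end{definition}

\begin{definition}\label{def:Aq}
For $1<q<\infty$, the class $A_q^+(\gamma)$ consists of the weights $w$ with
\[
[w]_{A_q^+(\gamma)}=\sup_R\,w_{R^-(\gamma)}\biggl(\dashint_{R^+(\gamma)}w^{\frac1{1-q}}\biggr)^{q-1}<\infty,
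\]
where $R$ ranges over the parabolic rectangles.
\end{definition}

A rectangle with $w(R^-(\gamma))=0$ is understood to impose no condition, both here and in Theorem~\ref{thm:main}~(ii).

Up to null sets, parabolic rectangles are the balls of the metric $\max\{\|x-y\|_\infty,|t-s|^{1/p}\}$, for which Lebesgue measure is doubling. The following two facts therefore hold, see \cite[Chapters~1 and~2]{Heinonen}. First, the maximal function $Mf(z)=\sup_{L>0}|f|_{R(z,L)}$ satisfies
\begin{equation}\label{eq:weak}
|\{Mf\ge\lambda\}|\le\frac{C_0}{\lambda}\int_{\mathbb R^{n+1}}|f|,\qquad\lambda>0,
\end{equation}
with $C_0=C_0(n,p)$. Second, almost every $z$ is a Lebesgue point of a given weight $w$, that is,
\begin{equation}\label{eq:lebesgue}
\lim_{L\to0}\dashint_{R(z,L)}|w-w(z)|=0 .
\end{equation}
No other results are quoted in the proofs.

\section{Chains with a time lag}

This section is purely geometric. For $z=(x,t)$ and $r>0$, we define the box $B=B(z,r)$ and its forward translate by
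\[
B=Q(x,r)\times\bigl(t-\tfrac{1-\gamma}2r^p,\,t+\tfrac{1-\gamma}2r^p\bigr)
\quad\text{and}\quad
B^+=B+(0,(1+\gamma)r^p).
\]
The pairs $(B,B^+)$ are exactly the pairs $(R^-(\gamma),R^+(\gamma))$. Fix $0<\theta<1$.

\begin{definition}
A box $B'$ is a successor of a box $B$ if $|B'|\le|B|$ and $|B^+\setminus B'|\le\theta|B|$.
\end{definition}

The first chain crosses the gap between the two parts of a rectangle along a line segment.

\begin{lemma}\label{lem:straight}
There is $r_*=r_*(n,p,\gamma,\theta)>0$ with the following property. If $0<r\le r_*$, $y\in Q(0,1)\times(-1,-\gamma)$ and $z\in Q(0,2)\times(0,2)$, then there are boxes
\[
B(y,r)=P_0,\ P_1,\ \dots,\ P_N=B(z,r),\qquad N\le3r^{-p}+1,
\]
each of which is a successor of the preceding one.
\end{lemma}

\begin{proof}
Write $z-y=(\xi,s)$, so that $\|\xi\|_\infty\le3$ and $\gamma<s<3$. Let
\[
N=\biggl\lceil\frac{s}{(1+\gamma)r^p}\biggr\rceil
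\quad\text{and}\quad
P_k=B\Bigl(y+\frac kN(z-y),r\Bigr).
\]
Then $\frac\gamma2r^{-p}\le N\le3r^{-p}+1$. The box $P_{k+1}$ is a translate of $P_k^+$ by at most $3/N$ in each spatial coordinate and by at most $(1+\gamma)r^p/N$ in time. Since the edges have lengths $2r$ and $(1-\gamma)r^p$, we have
\[
\frac{|P_k^+\setminus P_{k+1}|}{|P_k|}
\le\frac1N\biggl(\frac{3n}{2r}+\frac{1+\gamma}{1-\gamma}\biggr)
\le\frac{3n}{\gamma}\,r^{p-1}+\frac{4}{\gamma(1-\gamma)}\,r^p .
\]
As $p>1$, this is at most $\theta$ for all small $r$.
\end{proof}

The second chain shrinks to a given point. Let
\[
\rho=(1-\theta)^{\frac1{n+p}},\qquad
\tau=\frac{1+\gamma}{1-\rho^p},\qquad
\sigma=\tau+1,\qquad
\kappa=\frac{1-\gamma}{2\sigma^{n+p}} .
\]

\begin{lemma}\label{lem:shrink}
Let $z\in\mathbb R^{n+1}$ and $r>0$. For $k=0,1,2,\dots$, put $r_k=\rho^kr$ and
\[
B_k(z)=B\bigl(z-(0,\tau r_k^p),r_k\bigr).
\]
Then $B_{k+1}(z)$ is a successor of $B_k(z)$, and
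\begin{equation}\label{eq:comparable}
B_k(z)\subset R(z,\sigma r_k),\qquad|B_k(z)|=\kappa\,|R(z,\sigma r_k)| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau r_k^p-(1+\gamma)r_k^p=\tau r_{k+1}^p$, so $B_{k+1}(z)$ and $B_k(z)^+$ have the same center. Hence the former is contained in the latter and fills the proportion $\rho^{n+p}=1-\theta$ of it. The inclusion in \eqref{eq:comparable} holds because $1\le\sigma$ and $\tau+\frac{1-\gamma}2\le\sigma^p$, and the equality is the definition of $\kappa$.
\end{proof}

\section{Characterizations of parabolic $A_\infty$}

We now state the theorem of Kinnunen and Myyryl\"ainen. In each condition, $R$ is an arbitrary parabolic rectangle, $E$ is an arbitrary measurable subset of $R^+(\gamma)$, and the constants are independent of $R$ and $E$.

\begin{theorem}\label{thm:main}
For $0<\gamma<1$ and a weight $w$, each of the statements below implies all the others.
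\begin{enumerate}[(i),topsep=5pt,itemsep=5pt]
\item There is $1<q<\infty$ with $w\in A_q^+(\gamma)$.
\item For some $K,\delta>0$,
\[
\frac{|E|}{|R^+(\gamma)|}\le K\biggl(\frac{w(E)}{w(R^-(\gamma))}\biggr)^\delta .
\]
\item To each $\alpha\in(0,1)$ there corresponds $\beta\in(0,1)$ such that
\begin{equation}\label{eq:qualitative}
w(E)<\beta\,w(R^-(\gamma))\quad\Longrightarrow\quad|E|<\alpha\,|R^+(\gamma)| .
\end{equation}
\item The implication \eqref{eq:qualitative} holds for some $\alpha,\beta\in(0,1)$.
\item For some $\alpha,\beta\in(0,1)$,
\begin{equation}\label{eq:sublevel}
|R^+(\gamma)\cap\{w<\beta w_{R^-(\gamma)}\}|<\alpha\,|R^+(\gamma)| .
\end{equation}
\item For some $\varepsilon\in(0,1)$,
\[
\dashint_{R^+(\gamma)}(w-w_{R^-(\gamma)})^-\le\varepsilon\,w_{R^-(\gamma)} .
\]
\end{enumerate}
\end{theorem}

The three subsections establish (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v), then (v)$\Rightarrow$(i), and finally (v)$\Leftrightarrow$(vi). Conditions (iii)--(vi) are trivially satisfied on a rectangle with $w(R^-(\gamma))=0$, so we only consider rectangles with $w(R^-(\gamma))>0$.

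\subsection{Quantitative and qualitative measure conditions}

Assume (i). Then $w>0$ almost everywhere in $R^+(\gamma)$, and H\"older's inequality applied to $|E|=\int_Ew^{1/q}w^{-1/q}$ gives
\[
\biggl(\frac{|E|}{|R^+(\gamma)|}\biggr)^q
\le\frac{w(E)}{|R^+(\gamma)|}\biggl(\dashint_{R^+(\gamma)}w^{\frac1{1-q}}\biggr)^{q-1}
\le[w]_{A_q^+(\gamma)}\frac{w(E)}{w(R^-(\gamma))}.
\]
This is (ii) with $\delta=1/q$. From (ii) we get (iii) by taking $\beta\in(0,1)$ with $K\beta^\delta<\alpha$, and (iii) contains (iv).

Assume (iv) and let $E=R^+(\gamma)\cap\{w<\beta w_{R^-(\gamma)}\}$. Either $|E|=0$, or else
\[
w(E)<\beta w_{R^-(\gamma)}|E|\le\beta\,w(R^-(\gamma)).
\]
In both cases $|E|<\alpha|R^+(\gamma)|$, which is (v).

\subsection{Sublevel measure condition}

The next result is the implication (v)$\Rightarrow$(i).

\begin{theorem}\label{thm:sublevel}
Let $0<\alpha,\beta<1$, and let $w$ be a weight that satisfies \eqref{eq:sublevel} for all parabolic rectangles. Then $w\in A_q^+(\gamma)$ with
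\[
q=1+C\log\frac{3}{(1-\alpha)\beta},\qquad C=C(n,p,\gamma,\alpha)>0,
\]
and $[w]_{A_q^+(\gamma)}$ is bounded in terms of $n,p,\gamma,\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
Let $\theta=(1-\alpha)/3$ and $b=\theta\beta$. We use the notation of the previous section with this $\theta$ and with
\[
r=\min\{r_*,\gamma(1-\rho)/\sigma\}<1 .
\]
By \eqref{eq:sublevel}, every box $B$ satisfies $|B^+\cap\{w\ge\beta w_B\}|\ge3\theta|B|$. A successor $B'$ of $B$ misses at most $\theta|B|$ of this set and is no larger than $B$. Therefore
\begin{equation}\label{eq:step}
|B'\cap\{w\ge\beta w_B\}|\ge2\theta|B'|,
\quad\text{and in particular}\quad
w_{B'}\ge b\,w_B .
\end{equation}

Fix a parabolic rectangle $R$. The hypothesis is invariant under translations and the dilations $(x,t)\mapsto(Lx,L^pt)$, so we may take $R=R(0,1)$. Cover $R^-(\gamma)$ by $m=m(n,p,\gamma,r)$ boxes $B(y,r)$ with $y\in R^-(\gamma)$. One of them has $w_{B(y,r)}\ge w_{R^-(\gamma)}/m$. Starting from this box, Lemma~\ref{lem:straight} and \eqref{eq:step} give
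\begin{equation}\label{eq:start}
w_{B(z,r)}\ge c\,w_{R^-(\gamma)}\quad\text{for all }z\in Q(0,2)\times(0,2),
\end{equation}
where $c=b^{3r^{-p}+1}/m$. Multiplying $w$ by a constant, we arrange that $c\,w_{R^-(\gamma)}=1$.

For $j=0,1,2,\dots$, let
\[
\Omega_j=Q(0,1+\gamma\rho^j)\times(\gamma-\gamma\rho^j,\,1+\gamma\rho^j)
\quad\text{and}\quad
E_j=\Omega_j\cap\{w<b^j\}.
\]
Both sequences of sets decrease, and $R^+(\gamma)\subset\Omega_j\subset Q(0,2)\times(0,2)$. If $k\ge j$, then $(\sigma r_k)^p\le\sigma r_k\le\gamma\rho^j-\gamma\rho^{j+1}$ by the choice of $r$. Thus \eqref{eq:comparable} shows that
\begin{equation}\label{eq:inside}
B_k(z)\subset\Omega_j\quad\text{whenever }z\in\Omega_{j+1}\text{ and }k\ge j.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
M\chi_{E_j\setminus E_{j+1}}\ge\theta\kappa\quad\text{almost everywhere in }E_{j+1}.
\end{equation}
Let $z\in E_{j+1}$ be a Lebesgue point of $w$, and write $B_k=B_k(z)$. Since $z\in\Omega_1$, the center of $B_0$ is in $\Omega_0$ by \eqref{eq:inside}, and so $w_{B_0}\ge1$ by \eqref{eq:start}. Lemma~\ref{lem:shrink} and \eqref{eq:step} then give $w_{B_k}\ge b^k$ for all $k$. On the other hand, \eqref{eq:lebesgue} and \eqref{eq:comparable} imply
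\[
\lim_{k\to\infty}w_{B_k}=w(z)<b^{j+1}<\theta b^j .
\]
Let $k$ be the first index with $w_{B_k}<\theta b^j$. Then $b^k<b^j$, so that $k>j$, and $B_k\subset\Omega_j$ by \eqref{eq:inside}. By the minimality of $k$, we have $\beta w_{B_{k-1}}\ge\beta\theta b^j=b^{j+1}$. Hence \eqref{eq:step} and Chebyshev's inequality give, respectively,
\[
|B_k\cap\{w\ge b^{j+1}\}|\ge2\theta|B_k|
\quad\text{and}\quad
|B_k\cap\{w\ge b^j\}|\le\theta|B_k| .
\]
The set $B_k\cap\{b^{j+1}\le w<b^j\}$ therefore has measure at least $\theta|B_k|$, and it is contained in $E_j\setminus E_{j+1}$. Together with \eqref{eq:comparable}, this proves \eqref{eq:claim}.

By \eqref{eq:claim} and \eqref{eq:weak},
\[
|E_{j+1}|\le A\bigl(|E_j|-|E_{j+1}|\bigr),\qquad A=\frac{C_0}{\theta\kappa}.
\]
Thus $|E_{j+1}|\le\eta|E_j|$ with $\eta=A/(A+1)<1$, and consequently
\[
|R^+(\gamma)\cap\{w<b^j\}|\le|E_j|\le\eta^j|\Omega_0| .
\]
In particular, $w>0$ almost everywhere in $R^+(\gamma)$. Define $\nu>0$ by $b^\nu=\eta^{1/2}$. Splitting $R^+(\gamma)$ into the parts where $w\ge1$ and where $b^{j+1}\le w<b^j$, we obtain
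\[
\int_{R^+(\gamma)}w^{-\nu}
\le|R^+(\gamma)|+\sum_{j=0}^\infty b^{-(j+1)\nu}\eta^j|\Omega_0|
=|R^+(\gamma)|+\frac{\eta^{-1/2}}{1-\eta^{1/2}}\,|\Omega_0| .
\]
Since $w_{R^-(\gamma)}=1/c$, the product in Definition~\ref{def:Aq} with $q=1+1/\nu$ is bounded by a constant that depends only on $n,p,\gamma,\alpha$ and $\beta$. Finally, $1/\nu=2\log(1/b)/\log(1/\eta)$, and $\eta$ depends only on $n,p,\gamma$ and $\alpha$. This gives the stated form of $q$.
\end{proof}

The logarithmic growth of $q$ as $\beta\to0$ cannot be improved. Indeed, the weight $w(x,t)=|x_1|^a$, $a>0$, is at least $2^{-a}\sup_Rw$ on at least a quarter of $R^+(\gamma)$. It thus satisfies \eqref{eq:sublevel} with $\alpha=4/5$ and $\beta=2^{-a}$, while $w^{1/(1-q)}$ is locally integrable only for $q>1+a$.

\subsection{Gurov--Reshetnyak condition}

Write $\lambda=w_{R^-(\gamma)}$. For any $0<\beta<1$, we have the pointwise inequalities
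\[
(1-\beta)\lambda\,\chi_{\{w<\beta\lambda\}}
\le(w-\lambda)^-
\le(1-\beta)\lambda+\beta\lambda\,\chi_{\{w<\beta\lambda\}} .
\]
Averaging the second one over $R^+(\gamma)$ shows that (v) implies (vi) with $\varepsilon=1-\beta+\alpha\beta<1$. Averaging the first one shows that (vi) implies (v) for any $\beta<1-\varepsilon$ and any $\alpha$ with $\varepsilon/(1-\beta)<\alpha<1$. The proof of Theorem~\ref{thm:main} is complete.

\end{document}
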